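\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Perf}{\mathcal{P}\mathrm{erf}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
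\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Artin group actions and curves of genus one.]{Artin group actions and spherical objects on curves of genus one.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a cycle of projective lines, the twists along the structure sheaf and along one smooth point of each component generate Sibilla's mapping class group action. I prove that on every other singular curve with trivial dualizing sheaf such twists generate the Artin group of a star. For the curve $Y_n$ with an elliptic $n$-fold point, I compute the full group of autoequivalences of $D^b(Coh(Y_n))$, and show that it is transitive on spherical objects. This completes the affirmative answer to a question of Polishchuk for reduced curves. I also construct a non-reduced curve for which the answer is negative.
\end{abstract}

\maketitle

{\small \tableofcontents}

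\section{Introduction.}

Seidel and Thomas \cite{ST} introduced spherical twists as the mirrors of Dehn twists. One therefore expects the twists on a curve of genus one to generate a mapping class group. For a cycle $X_n$ of $n$ projective lines this was established by Sibilla \cite{Si}. He proved that the twists along $\cO$ and along one smooth point of each component, together with the shift, define an action on $D^b(Coh(X_n))$ of a central extension of the pure mapping class group of the $n$-punctured torus. Opper \cite{Op} later proved that this action is faithful, computed the group of autoequivalences, and showed that this group is transitive on spherical objects.

These problems make sense on any \emph{Calabi--Yau curve}. By this I mean a projective Gorenstein scheme $X$ of pure dimension one, over an algebraically closed field $k$, with $H^0(\cO_X)=k$ and $\omega_X\cong\cO_X$. In particular, Polishchuk asked whether autoequivalences act transitively on the spherical objects of a singular genus one curve with trivial dualizing sheaf (\cite{P}, Section 1.4). A reduced Calabi--Yau curve is either smooth, or a cycle $X_n$ with $n\geq1$, or the \emph{elliptic $n$-fold curve} $Y_n$ (\cite{Sm}, Lemma 3.3). Here $Y_1$ is the cuspidal cubic, $Y_2$ is a conic with a tangent line, and for $n\geq3$ the curve $Y_n$ consists of $n$ general lines through a point of $\bP^{n-1}$. For $n\geq4$ the singularity is not planar, so that $Y_n$ lies on no smooth surface.

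The main result of this paper, Theorem \ref{main}, solves the three problems for all the curves $Y_n$, in any characteristic. The group generated by the twists turns out to be the Artin group $\Art_n$ of the star with $n$ leaves. For $n\geq4$ this means that the mapping class group relations of \cite{Si} fail, and the group of autoequivalences is
$$
\Aut D^b(Coh(Y_n))\cong k^{n+1}\rtimes\big(k^*\times\bZ\times(\Art_n\rtimes\fS_n)\big).
$$
For $n\leq3$ there is exactly one further relation. In all cases the spherical objects form one orbit. Thus Polishchuk's question has an affirmative answer for every reduced Calabi--Yau curve.

I then turn to non-reduced curves. The twists along $\cO$ and along smooth points on distinct components still generate an Artin group (Theorem \ref{all}). Transitivity, however, is lost. Theorem \ref{counter} gives a Calabi--Yau curve in characteristic zero, and a spherical vector bundle on it which is not the image of $\cO$ under any autoequivalence.

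Section \ref{star} concerns the action of $\Art_n$ on complexes of graded modules over a zigzag algebra. Its method, which measures an object by a harmonic approximation of its top cohomology, is adapted from OpenAI's proof of the $K(\pi,1)$ conjecture \cite{OAI}. Lemma \ref{connected} and Proposition \ref{descent} are counterparts of the sublevel theorem and of the isolated-layer obstruction of that paper. I give complete proofs, and use none of its results. Section \ref{action} contains the main theorem. The link between the two sections is that $Y_n$ corresponds to the trivial $A_\infty$-structure on the zigzag algebra, as observed by Lekili and Polishchuk \cite{LP}. The curve $Y_1$ was treated earlier by Burban and Kreu{\ss}ler \cite{BK}. Non-reduced curves are discussed in Section \ref{nonreduced}.

\section{The Artin group of a star.}
\label{star}

Let $\Gamma$ be the graph with a center $0$ joined to leaves $1,\dots,n$, where $n\geq1$. The group $A=\Art_n$ has generators $T_0,\dots,T_n$ and relations
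$$
T_0T_iT_0=T_iT_0T_i,\qquad T_iT_j=T_jT_i\qquad(1\leq i,j\leq n).
$$
The Coxeter group $W$, with generators $s_i$, acts on $\bR^\Gamma=\bigoplus\bR e_i$ by reflections for the form $(x,e_i)=2x_i-\sum_{j\sim i}x_j$. Inequalities between vectors are coordinatewise. For $w\in W$, let $T_w\in A$ be the lift of a reduced word.

A subset $I\subset\Gamma$ is of \emph{finite type} unless it contains the center and four leaves. If it is of finite type, the form is positive definite on $\bR^I$, and the parabolic subgroup $W_I$ is finite, with longest element $w_I$. The subgroup $A_I\subset A$ is the Artin group of $I$ \cite{vdL}. Write $g\preceq g'$ if $g'g^{-1}$ lies in its positive monoid $A_I^+$. By \cite{BS} this makes $A_I$ a lattice, in which the join of $T_ig$ and $T_jg$ is $T_{w_{\{i,j\}}}g$. Paths and connectedness in $A$ refer to the graph whose edges join $g$ to $T_ig$. A downward closed subset of $A_I$ is connected, since any two elements have a common lower bound.

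The zigzag algebra of $\Gamma$ has a basis consisting of $n+1$ idempotents, arrows $a_i:0\to i$ and $b_i:i\to0$, and loops $c_0,\dots,c_n$. The only non-zero products of arrows and loops are $b_ia_i=c_0$ and $a_ib_i=c_i$. Put $a_i$ in degree $0$ and $b_i$ in degree $1$. Let $\cT$ be the bounded homotopy category of finitely generated graded projective modules. Denote the indecomposable projectives by $P_j$ and the grading shift by $\Sigma$, so that $a_i:P_0\to P_i$ and $b_i:P_i\to\Sigma P_0$. Then $\Sigma$ is a Serre functor. Set $S_0=P_0$, $S_i=P_i[-1]$ for $i\geq1$, $\{r\}=\Sigma^r[-2r]$, and
$$
\HOM^m(E,F)=\bigoplus_{r\in\bZ}\Hom_\cT(E,F[m]\{r\}).
$$
Thus $\HOM^m(E,F)$ is dual to $\HOM^{2-m}(F,E)$, and $\HOM^m(S_i,S_j)$ is spanned by the paths of length $m$. I write $E\perp F$ if $\HOM^*(E,F)=0$. The twists $\{r\}$ will mostly be left out of the notation.

The $S_i\{r\}$ are the simple objects of a finite length heart $\cH$ of a bounded t-structure on $\cT$, the heart of linear complexes. I will call its objects \emph{modules}. The cohomology functors $H^m$ and the subcategories $\cT^{\leq t}$, $\cT^{\geq b}$, $\cT^{[b,t]}$ refer to this t-structure. A module $M$ has a vector of multiplicities $d(M)\in\bZ^\Gamma$, and
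\begin{multline}
\label{euler}
(d(M),d(N))=\dim\HOM^0(M,N)+\dim\HOM^0(N,M)\\-\dim\HOM^1(M,N).
\end{multline}
Say that $M$ has \emph{no $I$-top} (resp. \emph{no $I$-socle}) if no $S_i$ with $i\in I$ is a quotient (resp. a submodule) of $M$.

The group $A$ acts on $\cT$, with $T_iE$ the cone of the evaluation map $\HOM^*(S_i,E)\otimes S_i\to E$ (see \cite{KS}, \cite{HK}). On dimension vectors $T_i$ acts as $s_i$. The cones of $T_i^{-1}E\to E$ and $E\to T_iE$ are sums of shifts of $S_i$. Hence $A_I$ does not change the coordinates of $d(H^mE)$ outside $I$.

\begin{lemma}
\label{twists}
Let $E\in\cT^{[b,t]}$, let $I$ be of finite type, $i\in I$ and $w\in W_I$.
\begin{enumerate}
\item $T_i^{-1}E\in\cT^{[b-1,t]}$ and $T_iE\in\cT^{[b,t+1]}$. Further, $T_iE\in\cT^{\leq t}$ if and only if $S_i$ is not a quotient of $H^tE$.
\item $T_w^{-1}S_i$ lies in $\cH$ if $s_iw>w$, and in $\cH[1]$ otherwise. In particular, $T_{w_I}^{-1}$ takes modules supported on $I$ to $\cH[1]$.
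\item If $H^tE$ has no $I$-top, then $T_wE\in\cT^{\leq t}$. If $H^bE$ has no $I$-socle, then $T_w^{-1}E\in\cT^{\geq b}$.
\item $d(H^tT_i^{-1}E)=s_id(H^tE)+me_i$ for some $m\geq0$.
\item The set $U=\{g\in A_I: gE\in\cT^{\leq t}\}$ is downward closed, and any two of its elements have a common upper bound in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $T_i^{\pm1}S_i=S_i[\mp1]$, and $T_i^{\pm1}S_j$ is a module for $j\neq i$. This gives the first claim. The module $H^{t+1}T_iE$ is a sum of copies of $S_i$, and $\HOM^0(H^{t+1}T_iE,S_i)=\HOM^{-t}(E,S_i)=\HOM^0(H^tE,S_i)$.

(2) The second case reduces to the first, which I prove by induction on the length of $w\neq1$. Choose $j$ with $s_jw<w$, and write $w=uv$, with $u\in W_{\{i,j\}}$ and $v$ the shortest element of $W_{\{i,j\}}w$. Either $u=s_j$, or $i\sim j$ and $u=s_js_i$, in which case $T_u^{-1}S_i\cong S_j$. So $T_u^{-1}S_i$ is a module supported on $\{i,j\}$. By induction $T_v^{-1}$ takes it to a module.

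(3) Suppose that $T_wE\in\cT^{\leq t}$ and $s_iw>w$. By (2), $T_w^{-1}S_i$ is a module supported on $I$, so $\HOM^{-t}(T_wE,S_i)=\HOM^0(H^tE,T_w^{-1}S_i)=0$. By (1), $T_{s_iw}E\in\cT^{\leq t}$. The second claim is dual.

(4) With $M=H^tE$ we have $H^tT_i^{-1}E=H^0T_i^{-1}M$, and $H^{-1}T_i^{-1}M$ is a sum of copies of $S_i$.

(5) $U$ is downward closed by (1). Fix $K\in A_I$ above the two given elements. Let $U'=\{x\in U:x\preceq K\}$, and let $G$ be maximal in $U'$. I claim that if $x\preceq G$ and $T_ix\in U'$, then $T_ix\preceq G$. Use induction on the length of $Gx^{-1}$. By maximality $x\neq G$, so $T_jx\preceq G$ for some $j$, and we may assume $j\neq i$. By (1) and (3), the join of $T_ix$ and $T_jx$ lies in $U'$. It is reached from $T_jx$ by one or two upward steps inside $U'$, so it is $\preceq G$ by induction. This proves the claim. Each element of $U'$ lies above some element $\preceq G$. Hence all of $U'$ is $\preceq G$.
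\end{proof}

A vector $x$ is \emph{subharmonic} if $(x,e_i)\leq0$ for all $i$, and \emph{harmonic on $I$} if $(x,e_i)=0$ for $i\in I$. The coordinatewise supremum of a family of subharmonic vectors, bounded above, is subharmonic.

\begin{definition}
For $E\neq0$, let $t(E)$ be the largest $t$ with $H^tE\neq0$, and put $d=d(H^{t(E)}E)$. Let $h(E)\geq0$ be the largest subharmonic vector which is $\leq d$, and let $I(E)=\{i:h(E)_i<d_i\}$. The \emph{height} of $E$ is the pair $\hgt(E)=(t(E),\sum_ih(E)_i)$. Heights are ordered lexicographically.
\end{definition}

\begin{lemma}
\label{height}
Let $t=t(E)$ and $h=h(E)$.
\begin{enumerate}
\item $I(E)$ is of finite type, $h$ is harmonic on $I(E)$, and $12h\in\bZ^\Gamma$.
\item Let $I\supset I(E)$ be of finite type, with $h$ harmonic on $I$. If $g\in A_I$ and $t(gE)=t$, then $h(gE)\leq h$, with equality if and only if $d(H^tgE)\geq h$. If $h\neq0$, then $H^tgE\neq0$ for all $g\in A_I$.
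\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $(h,e_i)<0$ for some $i\in I(E)$, we could increase $h_i$. If $I(E)$ contained the center and four leaves $i_1,\dots,i_4$, we could add to $h$ a small multiple of the subharmonic vector $2e_0+e_{i_1}+\dots+e_{i_4}$. Finally, the inverse Cartan matrices of types $A_1,A_2,A_3,D_4$ have entries in $\frac1{12}\bZ$.

(2) The vector $d(H^tgE)$ agrees with $h$ outside $I$. So the positive part $p$ of $h(gE)-h$ is supported on $I$, and $(p,p)\leq(p,h(gE)-h)\leq0$. Thus $p=0$. The condition for equality follows from the definition of $h(gE)$. If $h$ is supported on $I$, then $(h,h)=0$ and $h=0$. This gives the last claim.
\end{proof}

\begin{lemma}
\label{connected}
With $I$ as in Lemma \ref{height}(2), the set
$$
L(E,I)=\{g\in A_I:\hgt(gE)<\hgt(E)\}
$$
is connected or empty.
\end{lemma}
\begin{proof}
If $h=0$, this is the set of $g$ with $gE\in\cT^{\leq t-1}$, which is downward closed. Let $h\neq0$. Consider a module $M$ whose dimension vector agrees with $h$ outside $I$. For $u\in A_I^+$ put $M_u=H^0(u^{-1}M)$. This is right exact in $M$, and $M_{uv}=(M_u)_v$. Call $u$ \emph{low} if $d(M_u)\not\geq h$.

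By Lemma \ref{twists}(5), two given elements of $L(E,I)$ can be written as $u^{-1}G$ and $u'^{-1}G$, where $GE\in\cT^{\leq t}$ and $u,u'\in A_I^+$. With $M=H^tGE$, Lemma \ref{height} shows that $u^{-1}G\in L(E,I)$ exactly when $u$ is low. So it is enough to prove, for each $M$ as above, that the low elements are connected under the moves $u\leftrightarrow uT_i$.

\emph{Reduced elements.} For $w\in W_I$ put $y_w=d(M_{T_w})-h\in\bR^I$. If $ws_i>w$, then $y_{ws_i}=s_iy_w+me_i$ with $m\geq0$, by Lemma \ref{twists}(4). Let $C\subset\bR^I$ be the closed dominant chamber, and put $\varphi(\gamma)=(\gamma,wy_w)$ for $\gamma\in wC$. On $wC\cup ws_iC$ we have
$$
\varphi(\gamma)=(\gamma,wy_w)+m\max\{0,-(\gamma,we_i)\}.
$$
Thus $\varphi$ is well defined and convex across each wall, hence convex.\footnote{Support functions of this kind appear in the work of Baumann and Kamnitzer on MV polytopes \cite{BaK}.} Now $T_w$ is low if and only if $wC$ meets the open convex set $\{\varphi<0\}$. Any two such chambers are joined by a gallery of such chambers. So the low elements of the form $T_w$ are connected.

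\emph{General elements.} Let $u$ be low and not of the form $T_w$. Taking the longest reduced final segment of a word for $u$, write $u=vT_iT_w$, where $w=s_iw'>w'$. By Lemma \ref{twists}(1), $S_i$ is not a quotient of $M'=M_{vT_i}$. The cokernel of $M'_{T_i}\to M'$ is a sum of copies of $S_i$, so it vanishes. Therefore $M_u=(M'_{T_i})_{T_{w'}}$ surjects onto $M'_{T_{w'}}$, and the shorter element $vT_iT_{w'}$ is low. The previous step, applied to $M'$, joins it to $u$ through low elements. Induction on the length concludes the proof.
\end{proof}

The next task is to show that the height can actually be lowered.

\begin{definition}
An object $E\neq0$ is \emph{admissible} if $\HOM^m(E,E)=0$ for $m<0$, the algebra $\HOM^0(E,E)$ is a product of copies of $k$, and $E$ is not a direct sum of two non-zero orthogonal objects.
\end{definition}

The first part of the following lemma is proved as in \cite{IU}. The second follows an idea of \cite{HW} (see also \cite{BDL}).

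\begin{lemma}
\label{raise}
Let $E\in\cT^{\leq t}$ be admissible.
\begin{enumerate}
\item $\HOM^1(H^mE,H^{m'}E)=0$ for $m\neq m'$.
\item Let $I$ be of finite type and $b<t$. Assume that $H^mE\perp S_i$ for all $m<b$ and $i\in I$. Then there is $w\in W_I$ such that $T_wE\in\cT^{\leq t}$, $\tau_{<b}T_wE\cong\tau_{<b}E$, and $H^bT_wE$ has no $I$-socle.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The spectral sequence
$$
E_2^{p,q}=\bigoplus_m\HOM^p(H^mE,H^{m+q}E)\Rightarrow\HOM^{p+q}(E,E)
$$
is concentrated in $0\leq p\leq2$. So $E_2^{1,q}$ survives, and is a subquotient of the space of elements of $\HOM^{1+q}(E,E)$ which vanish on cohomology. This space is zero for $q<-1$. It is also zero for $q=-1$, because its elements are nilpotent. The case $q>0$ follows by duality.

(2) Take $w$ of maximal length with $E'=T_wE\in\cT^{\leq t}$. Since $A_I$ fixes $\tau_{<b}E$ and $T_w$ preserves $\cT^{\geq b}$, we have $\tau_{<b}E'\cong\tau_{<b}E$ and $\tau_{\geq b}E'\cong T_w\tau_{\geq b}E$. Suppose that $S_i\subset H^bE'$, with $i\in I$. Then $\HOM^b(T_w^{-1}S_i,\tau_{\geq b}E)\neq0$, so $s_iw>w$ by Lemma \ref{twists}(2). By the maximality of $w$, $S_i$ is a quotient of $H^tE'$. The map $S_i[-b]\to\tau_{\geq b}E'$ lifts to $E'$, since $S_i\perp\tau_{<b}E'$. The composite $E'\to S_i[-t]\to E'[b-t]$ is then non-zero on cohomology, which contradicts admissibility.
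\end{proof}

\begin{proposition}
\label{descent}
Let $E\in\cT^{\geq a}$ be admissible. There is $g\in A_{I(E)}$ with $gE\in\cT^{[a,t(E)]}$, such that either $\hgt(gE)<\hgt(E)$, or $gE$ is a shift of a module.
\end{proposition}
\begin{proof}
Write $t,h,I$ for $t(E),h(E),I(E)$. We may assume $a<t$. If $h=0$, then $H^tE$ is supported on $I$. Take $w$ as in Lemma \ref{raise}(2), with $b=a$. Then $T_{w_I}^{-1}T_wE\in\cT^{[a,t-1]}$ by Lemma \ref{twists}(2) and (3).

Now let $E$ be a counterexample with $|I|$ minimal, so that $h\neq0$. Put $U=\{g\in A_I:gE\in\cT^{[a,t]}\}$. For $g\in U$ we have $h(gE)=h$ and $I(gE)\subset I$, and $gE$ is again a counterexample. Hence $I(gE)=I$. We may therefore replace $E$ by any such $gE$, and
\begin{equation}
\label{positive}
y(g):=d(H^tgE)-h\in\bR^I\quad\text{satisfies}\quad y(g)_i>0\quad(g\in U,\ i\in I).
\end{equation}

\emph{Choice of a lower cohomology module.} Put $M=H^tE$. Suppose that each $N=H^mE$ with $m<t$ is orthogonal to all $S_i$, $i\in I$. Then $(d(M),d(N))=(h,d(N))\leq0$. By \eqref{euler} and Lemma \ref{raise}(1), $M\perp N$. So $E$ is the orthogonal sum of $M[-t]$ and $\tau_{<t}E$. Admissibility gives $E=M[-t]$, which is not a counterexample.

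Thus there is a least $b<t$ such that $H^bE$ is not orthogonal to all $S_i$, $i\in I$. Among the objects $gE$, $g\in U$, choose $E$ with $b$ as large as possible. By Lemma \ref{raise}(2) we may assume in addition that $N=H^bE$ has no $I$-socle. Again write $M=H^tE$, and put $J=\{i\in I:S_i\perp N\}$, so that $J\neq I$. By Lemma \ref{twists}(3), for all $w\in W_I$ we have $T_w^{-1}\in U$, and $T_w^{-1}N$ is a module.

\emph{$M$ and $N$ are orthogonal.} The space $\HOM^1(H^0T_w^{-1}M,T_w^{-1}N)$ injects into $\HOM^1(T_w^{-1}M,T_w^{-1}N)$, which is zero by Lemma \ref{raise}(1). So \eqref{euler} gives
$$
(h,d(N))+(y(T_w^{-1}),w^{-1}d(N))\geq0.
$$
Choose $w$ such that $(e_i,w^{-1}d(N))\leq0$ for all $i\in I$. Then both summands are $\leq0$, so both vanish. By \eqref{positive}, $w^{-1}d(N)$ is harmonic on $I$, and hence equals $d(N)$. It follows that $(d(M),d(N))=0$. By \eqref{euler}, $M\perp N$.

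\emph{The contradiction.} Let $K\subset M$ be the largest submodule supported on $J$. Then $M/K\perp N$. Suppose that $S_i\subset M/K$, with $i\in I$. Then $S_i$ is not a quotient of $N$. It is not a submodule of $N$ either, and $(e_i,d(N))=0$, so $i\in J$ by \eqref{euler}. This contradicts the choice of $K$. Hence $M/K$ has no $I$-socle. By Lemma \ref{twists}(2) and (3), $H^0T_{w_I}^{-1}M=T_{w_I}^{-1}(M/K)$, and so
$$
y(T_{w_I}^{-1})=w_I\big(y(1)-d(K)\big).
$$
As $-w_I$ permutes the $e_i$, $i\in I$, we deduce from \eqref{positive} that $d(K)_i>y(1)_i>0$ for all $i\in I$. This is false for $i\in I\setminus J$.
\end{proof}

\begin{corollary}
\label{module}
If $E$ is admissible, then $gE$ is a shift of a module for some $g\in A$. If $\dim\HOM^*(E,E)=2$, then $gE\cong S_0[m]\{r\}$ for some $g,m,r$.
\end{corollary}
\begin{proof}
Let $E\in\cT^{\geq a}$. By Lemma \ref{height}(1), the heights of objects of $\cT^{\geq a}$ are well ordered. So the first claim follows from Proposition \ref{descent}.

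If $\dim\HOM^*(E,E)=2$, then $E$ is admissible by duality. So we may assume that $E$ is a module, of minimal length among the modules $gE[m]$. Since $(d(E),d(E))=2$, there is $i$ with $(d(E),e_i)>0$. By minimality neither $T_iE$ nor $T_i^{-1}E$ is a module. Thus $S_i$ is both a quotient and a submodule of $E$. As $\HOM^0(E,E)=k$, we get $E\cong S_i$. Finally, $T_iT_0S_i\cong S_0$ for $i\neq0$.
\end{proof}

For $n\leq3$ the last result of this section is essentially due to \cite{KS} and \cite{BT}. In that range $\Gamma$ is of finite type, and I set $\Delta=T_{w_\Gamma}$.

\begin{proposition}
\label{faithful}
Let $S=S_0\oplus\dots\oplus S_n$, and assume that $gS$ is a shift of a module. If $n\geq4$, then $g=1$. If $n\leq3$, then $g$ is a power of $\Delta$.
\end{proposition}
\begin{proof}
Nested hearts of bounded t-structures are equal. So $g\cH=\cH[m]$ for some $m$, and $g[-m]$ permutes the simple modules.

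\emph{The case $n\leq3$.} By Lemma \ref{twists}(2), $\Delta\cH=\cH[-1]$, so we may assume $m=0$. Lemma \ref{twists}(5) gives $G\succeq1,g$ with $GS\in\cT^{\leq0}$. No $T_iS$ lies in $\cT^{\leq0}$, so $G=1$ and $g\preceq1$. Likewise $g^{-1}\preceq1$, and $g=1$.

\emph{Paths starting at a module.} From now on $n\geq4$. The height of $x\in A$ will mean $\hgt(xS)$. Note that $h(S)=(1,\frac12,\dots,\frac12)$. Let $E$ and $T_i^{\pm1}E$ both lie in $\cT^{\leq t}$, and let $d,d'$ be the dimension vectors of their cohomology in degree $t$. Then $d$ and $d'$ agree outside $i$, and Lemma \ref{twists}(4) says that
\begin{equation}
\label{edge}
d_i+d_i'\geq\sum_{j\sim i}d_j.
\end{equation}
Let $x=T_1^{m_1}\cdots T_n^{m_n}$. If some $m_i>0$, then $t(xS)>0$. Otherwise $t(xS)=0$ and $d(H^0xS)=(1,\dots,1)$: the factor $S_i$ comes from $xS_i$ if $m_i=0$, and from $xS_0$ if $m_i<0$. In this case \eqref{edge} shows that either $t(T_0^{\pm1}xS)>0$, or $d(H^0T_0^{\pm1}xS)\geq(2,1,\dots,1)=2h(S)$. This proves the following statement for $x_0=1$, and hence in general.
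\begin{itemize}
\item[$(*)$] Let $x_0S$ be a shift of a module. A path which starts at $x_0$, and never exceeds the height of $x_0$, has constant height and involves only $T_1,\dots,T_n$.
\end{itemize}

\emph{Lowering a path.} Replacing $g$ by $g^{-1}$ if necessary, assume that $\hgt(gS)\leq\hgt(S)$. Choose a path from $1$ to $g$ whose maximal height $\mu$ is as small as possible. If $\mu=\hgt(S)$, then $g=T_1^{m_1}\cdots T_n^{m_n}$ by $(*)$. Since $H^0gS_0\neq0$ and $gS_i=S_i[-m_i]$, we get $g=1$.

Suppose that $\mu>\hgt(S)$. Consider a segment $x_0,\dots,x_{r+1}$ of the path, where $x_1,\dots,x_r$ have height $\mu$, and $x_0,x_{r+1}$ have smaller height. I will join $x_0$ to $x_{r+1}$ below height $\mu$. Doing this for each such segment contradicts the choice of the path. For $1\leq l\leq r$ put $I_l=I(x_lS)$ and $L_l=L(x_lS,I_l)x_l$. By Lemma \ref{connected}, it suffices to check three facts.

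$\bullet$ \emph{Each $L_l$ is non-empty.} Otherwise Proposition \ref{descent} gives $x\in A_{I_l}x_l$ of height $\mu$, such that $xS$ is a shift of a module. By Lemmas \ref{twists}(5) and \ref{height}(2), $x$ is joined to $x_l$, and hence to $x_0$, by a path of height $\leq\mu$. This contradicts $(*)$.

$\bullet$ \emph{$x_0\in L_1$, and symmetrically $x_{r+1}\in L_r$.} Let $x_0=T_i^{\pm1}x_1$. Apply \eqref{edge} with $E=x_1S$ and $t=t(E)$, and put $h=h(E)$. If $i\notin I_1$, then $d_i'\geq\sum_{j\sim i}h_j-h_i\geq h_i=d_i$. So $d'\geq d$, and $x_0$ would have height $\geq\mu$.

$\bullet$ \emph{$L_l$ and $L_{l+1}$ lie in a connected set of elements of height $<\mu$.} Let $x_{l+1}=T_i^{\pm1}x_l$. The corresponding vectors $d,d'$ are comparable, so $h(x_lS)$ and $h(x_{l+1}S)$ are comparable, and hence equal to the same vector $h$. By Lemma \ref{connected} it is enough to see that $I=I_l\cup I_{l+1}\cup\{i\}$ is of finite type, and that $h$ is harmonic on $I$. If $i\in I_l\cup I_{l+1}$, then $I$ equals $I_l$ or $I_{l+1}$. Otherwise $I_l=I_{l+1}$, and \eqref{edge} gives
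$$
2h_i\geq\sum_{j\sim i}d_j\geq\sum_{j\sim i}h_j\geq2h_i.
$$
Thus $h$ is harmonic at $i$, and no neighbor of $i$ lies in $I_l$, as required.
\end{proof}

\section{The action of $\Art_n$ on $D^b(Coh(Y_n))$.}
\label{action}

Let $X$ be a Calabi--Yau curve. The group $\Aut D^b(Coh(X))$ consists of the exact $k$-linear autoequivalences, up to isomorphism. They all preserve $\Perf(X)$. A perfect complex $E$ is \emph{spherical} if $\Hom^*(E,E)\cong k\oplus k[-1]$, and then it defines a twist $T_E$. Let $x_1,\dots,x_n$ be distinct smooth points. By Propositions 2.12 and 2.13 of \cite{ST},
\begin{equation}
\label{assignment}
T_0\mapsto T_\cO,\qquad T_i\mapsto T_{k(x_i)}\cong\cO(x_i)\otimes-
\end{equation}
defines a homomorphism $\Art_n\to\Aut D^b(Coh(X))$.

If the reduced components $C_i$ of $X$ are rational, a perfect complex $F$ has a \emph{class} $(\rk F,\deg_iF)$, where $\deg_i$ is the degree on $C_i$. The class vanishes exactly when $\chi(F,-)$ vanishes on $D^b(Coh(X))$. Therefore autoequivalences act by automorphisms on the lattice of classes.

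The following lemma will be used for two different groups. A similar statement for exceptional objects is in \cite{P2}.

\begin{lemma}
\label{equivariant}
Let $G=\bG_m$ or $\SL_2$ act on a Calabi--Yau curve $X$, and let $E$ be spherical. If $G$ fixes $\det E\in\Pic(X)$, then $E$ underlies a $G$-equivariant perfect complex.
\end{lemma}
\begin{proof}
Simple perfect complexes without negative self-extensions are parametrized by an algebraic space, locally of finite type (\cite{Li}, Section 4.3). The determinant maps it to the Picard scheme. Its differential at $E$ is the trace $\Hom^1(E,E)\to H^1(\cO)$, by \cite{LiO}. The trace is Serre dual to $k\to\Hom(E,E)$, hence bijective. So spherical objects are isolated in the fibers of the determinant. As $G$ is connected, $g^*E\cong E$ for all $g\in G$.

Let $a,p:G\times X\to X$ be the action and the projection. The direct image of $R\mathcal{H}om(a^*E,p^*E)$ on $G$ has all its fibers isomorphic to $k\oplus k[-1]$. So its zeroth cohomology is a line bundle, compatible with base change. Since $\Pic(G)=0$, we obtain an isomorphism $a^*E\cong p^*E$. Normalize it to be the identity over $1\in G$. The cocycle condition then holds up to a unit on $G\times G$, which equals $1$ on $1\times G$ and on $G\times1$. For our two groups such a unit is $1$. Finally, descent data for complexes without negative self-extensions are effective (\cite{BBD}, 3.2.4; \cite{Li}, Section 2.1).
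\end{proof}

I now describe $Y_n$ explicitly. Take $n$ copies of $\bP^1$, with coordinates $z_i$, and put $t_i=1/z_i$. Glue the points $t_i=0$ to a single point, whose local ring consists of the germs $(f_i(t_i))$ with
\begin{equation}
\label{ring}
f_1(0)=\dots=f_n(0),\qquad f_1'(0)+\dots+f_n'(0)=0.
\end{equation}
The forms $dz_i$ define a generator of the dualizing sheaf. Let $x_i$ be the point $z_i=0$, and let $D=x_1+\dots+x_n$, an ample divisor. The group $k^*$ rescales all the $z_i$ simultaneously, and $\fS_n$ permutes the components. By \eqref{ring}, an automorphism fixing every $x_i$ lies in $k^*$.

Again by \eqref{ring}, a divisor $\sum m_xx$ on the smooth locus is principal if and only if its multidegree and $\sum m_xz(x)$ both vanish. So $\Pic(Y_n)\cong\bZ^n\times k$. Write $z(F)\in k$ for the last coordinate of $\det F$, and $\mathcal L_c$ for the line bundle $(0,c)$. For $v=(v_0,\dots,v_n)\in k^{n+1}$, let $\phi_v$ be the direct image along the translation $z_i\mapsto z_i+v_i$, followed by $\mathcal L_{v_0}\otimes-$. This is an action of $k^{n+1}$, and
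\begin{equation}
\label{translate}
z(\phi_vF)=z(F)+v_0\rk F+\sum_{i=1}^nv_i\deg_iF.
\end{equation}
For each smooth point $x$, the definition of the twist gives
\begin{equation}
\label{comp}
T_\cO(k(x))\cong\cO(-x)[1],\qquad T_\cO(\cO(x))\cong k(x),\qquad T_\cO(\mathcal L_c)\cong\mathcal L_c.
\end{equation}

\begin{lemma}
\label{forget}
There is an exact functor $\Psi:\cT\to\Perf(Y_n)$, with $\Psi P_0=\cO$, $\Psi P_i=k(x_i)$ and $\Psi\Sigma\cong\Psi[1]$, which has the following properties.
\begin{enumerate}
\item $\Psi$ identifies $\HOM^*(E,F)$ with $\Hom^*(\Psi E,\Psi F)$, as ungraded vector spaces. Also, $\Psi(gE)\cong g\Psi(E)$ for $g\in\Art_n$.
\item If $\Psi E$ generates $\Perf(Y_n)$ as a thick subcategory, then the objects $E\{r\}$ generate $\cT$ as a thick subcategory.
\item Each spherical object $F$ with $z(F)=0$ is in the essential image of $\Psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
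Let $\cT'$ be the category of $\bG_m$-equivariant perfect complexes on $Y_n$, and let $\Psi$ be the forgetful functor. The dualizing sheaf is $\cO$, twisted by a character which generates the character group. Let $\Sigma=\omega\otimes-[1]$ be the Serre functor of $\cT'$. The decomposition into weight spaces reads
$$
\Hom^*(\Psi E,\Psi F)=\bigoplus_{m,r}\Hom_{\cT'}(E,\Sigma^rF[m]).
$$
It holds also when $F$ is any equivariant quasi-coherent complex. So if $\Psi E$ generates $\Perf(Y_n)$, the $\Sigma^rE$ are compact generators of the equivariant derived category, and hence generate $\cT'$ as a thick subcategory \cite{N}.

This applies to the sum of $P_0=\cO$ and its quotients $P_i=k(x_i)$, because these objects generate all the $\cO(mD)$. The morphisms between them in $\Perf(Y_n)$ are spanned by the identities and the maps $a_i:\cO\to k(x_i)$, which are invariant, together with the Serre duals of these. Therefore $\Hom_{\cT'}(P_i,\Sigma^rP_j[m])=0$ for $m\neq0$, and the morphisms with $m=0$ form the graded zigzag algebra. By tilting theory \cite{Ke}, $\cT'\simeq\cT$. This proves (1) and (2), since $\Psi$ takes evaluation maps to evaluation maps. If $z(F)=0$, then $\det F$ is $\bG_m$-invariant, and (3) follows from Lemma \ref{equivariant}.
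\end{proof}

\begin{lemma}
\label{primitive}
The class of a spherical object $F$ on $Y_n$ is a primitive vector of $\bZ^{n+1}$.
\end{lemma}
\begin{proof}
Filter the functions on an elliptic curve with $n$ points removed by the order of their poles. By the residue theorem, the associated graded ring is the ring of functions on $Y_n\setminus D$. The Rees construction thus exhibits $Y_n$ as the special fiber of a flat projective family over $k[[\xi]]$ with smooth generic fiber. As $\Hom^2(F,F)=0$, the object $F$ extends to a perfect complex $\mathcal F$ on the family (\cite{Li}, Section 3).

The complex $R\Hom(\mathcal F,\mathcal F)$ has the form $k[[\xi]]\to k[[\xi]]$, in degrees $0$ and $1$. The identity is a non-zero class, so the differential vanishes. Hence the geometric generic fiber of $\mathcal F$ is a spherical object on an elliptic curve, that is, a shift of a simple sheaf. Its rank and degree are coprime \cite{At}. They are equal to $\rk F$ and $\sum_i\deg_iF$.
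\end{proof}

The last lemma is the analogue for $Y_n$ of Lemma 3.3 of \cite{Si}.

\begin{lemma}
\label{standard}
An autoequivalence $\Phi$ of $D^b(Coh(Y_n))$ which fixes $\cO$ and each $k(x_i)$ is induced by an element of $k^*$.
\end{lemma}
\begin{proof}
On objects $\Phi$ commutes with each $T_{k(x_i)}$, so it fixes each $\cO(mD)$. For a closed point $x$ we deduce that $H^*(\Phi(k(x))(mD))=k$ for all $m$. Thus $\Phi(k(x))$ is a sheaf of length one. By \cite{LuO}, Section 9, $\Phi$ is an integral functor with bounded coherent kernel. By Lemma 4.3 of \cite{Br} the kernel is a sheaf, flat over the first factor. Its fibers have length one, so it is a line bundle on the graph of a morphism $f$. The same holds for $\Phi^{-1}$, so $f$ is an automorphism. The line bundle is trivial because $\Phi(\cO)\cong\cO$, and $f$ fixes each $x_i$.
\end{proof}

Automorphisms of $Y_n$ commute with $T_\cO$, and permute the twists along points. So $k^*$, the shift, $\fS_n$ and the assignment \eqref{assignment} together define a homomorphism
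$$
\rho:G_n:=k^*\times\bZ\times(\Art_n\rtimes\fS_n)\longrightarrow\Aut D^b(Coh(Y_n)).
$$
For $n\leq2$, let $\iota\in k^*\times\fS_n$ be the pair formed by $-1$ and the generator of $\fS_n$.

\begin{theorem}
\label{main}
Let $n\geq1$, and let $k$ be any algebraically closed field.
\begin{enumerate}
\item The action of $\Art_n$ on $D^b(Coh(Y_n))$ is faithful. In fact, only the identity fixes each of $\cO,k(x_1),\dots,k(x_n)$.
\item $\Aut D^b(Coh(Y_n))=k^{n+1}\rtimes\rho(G_n)$. If $n\geq4$, then $\rho$ is injective. For $n=1,2,3$ its kernel is infinite cyclic, and is generated respectively by the relation
$$
(T_0T_1)^3=\iota[1],\qquad(T_0T_1T_2)^2=\iota[1],\qquad(T_0T_1T_2T_3)^3=[2].
$$
\item Every spherical object on $Y_n$ is isomorphic to $\phi_vg(\cO)[m]$ for some $v\in k^{n+1}$, $g\in\Art_n$ and $m\in\bZ$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Spherical objects.} Let $F$ be spherical. By Lemma \ref{primitive} its class is non-zero in $k^{n+1}$. By \eqref{translate} there is $v$ with $z(\phi_vF)=0$. Lemma \ref{forget} gives $\phi_vF\cong\Psi E$, with $\dim\HOM^*(E,E)=2$. Now (3) follows from Corollary \ref{module}.

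\emph{Generators.} Let $\Phi$ be an autoequivalence, and put $F_j=\Phi(\Psi P_j)$. The classes of the $F_j$ form a basis of $\bZ^{n+1}$. By \eqref{translate}, after composing $\Phi$ with some $\phi_v$, we may assume that $z(F_j)=0$ for all $j$. By Lemma \ref{forget} there are $E_j\in\cT$ such that $\Psi E_j$ is a shift of $F_j$, and
$$
\dim\HOM^*(E_i,E_j)=\dim\HOM^*(S_i,S_j).
$$
Choose the shifts so that $\HOM^*(E_0,E_i)$ is in degree $1$ for $i\geq1$. By duality so is $\HOM^*(E_i,E_0)$. Hence $\bigoplus E_j$ is admissible. By Corollary \ref{module}, after composing $\Phi$ with an element of $\bZ\times\Art_n$, we may assume that all the $E_j$ are modules.

The modules $E_j\{r\}$ have only scalar endomorphisms, and there are no non-zero morphisms between distinct ones. So they are the simple objects of their extension closure $\cH'$, which is closed under kernels and cokernels in $\cH$. The objects with cohomology in $\cH'$ form a thick subcategory. By Lemma \ref{forget}(2) this is all of $\cT$. Thus $\cH'=\cH$, and the $E_j$ are the simple modules, permuted by an automorphism of $\Gamma$.

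Composing with an element of $\fS_n$, or with $\Delta$ if $n=1$, we can make this permutation trivial. Then $\Phi$ takes each of $\cO$ and $k(x_i)$ to a shift of itself. These shifts agree, because $\Hom^*(\cO,k(x_i))$ is in degree zero. By Lemma \ref{standard}, $\Phi\in\rho(k^*\times\bZ)$. So $k^{n+1}$ and $\rho(G_n)$ generate all autoequivalences.

\emph{The semidirect product.} The function $z$ is additive on triangles, and vanishes on $\cO$ and $k(x_i)$. Hence $\rho(G_n)$ preserves the condition $z=0$. On the other hand $z(\phi_v\Psi P_j)=v_j$. So $k^{n+1}$ acts faithfully and meets $\rho(G_n)$ trivially. It is normalized by automorphisms of $Y_n$, by shifts and by line bundles. The twist $T_\cO$ commutes with translations. By \eqref{comp}, the functor $T_\cO(\mathcal L_c\otimes-)T_\cO^{-1}$ agrees with $\phi_{(c,\dots,c)}$ on $\cO$ and on all smooth points. By Lemma \ref{standard} the two are isomorphic. Thus $k^{n+1}$ is normal.

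\emph{The relations for $n\leq3$.} Put $\Theta=T_0T_1\cdots T_n$, and let $x$ be a smooth point. By \eqref{comp}, the successive images of $k(x)$ under $\Theta$ are
$$
\begin{array}{llll}
n=1:\quad&\cO(-x)[1],&\cO(x_1-x)[1],&k(\iota x)[1];\\
n=2:&\cO(-x)[1],&k(\iota x)[1];&\\
n=3:&\cO(-x)[1],&\cO(x-D)[2],&k(x)[2].
\end{array}
$$
In the last line I also used that $\cO(D-x)$ is generated by its two sections and has no $H^1$. The left hand sides of the three relations are $\Delta^2$, $\Delta$ and $\Delta$. They permute the $S_j$ up to shift. Hence each of them takes $\cO$ to a shift of $\cO$, and this shift is the one found for the points. The relations follow from Lemma \ref{standard}.

\emph{The kernel.} Suppose that $g\in\Art_n$ fixes $\cO$ and permutes the $k(x_i)$, up to shifts. By Lemma \ref{forget}(1), $\Hom^0(\Psi E,\Psi F)$ is spanned by images of morphisms of $\cT$. The given isomorphisms span one-dimensional spaces, so they lift to $\cT$, as do their inverses. Thus $gS_j\cong S_{\sigma(j)}[m_j]\{r_j\}$, where $\sigma(0)=0$. All the $m_j$ are equal, since $\HOM^*(S_0,S_i)$ is in degree $1$. By Proposition \ref{faithful}, $g=1$ if $n\geq4$. If $n\leq3$, then $g$ is a power of the left hand side of the stated relation (for $n=1$, odd powers of $\Delta$ exchange $S_0$ and $S_1$). Non-zero powers shift $\cO$ non-trivially, which proves (1). Since $k^*\times\bZ\times\fS_n$ acts faithfully, the description of the kernel in (2) follows as well.
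\end{proof}

\begin{corollary}
\label{transitive}
On every reduced Calabi--Yau curve, the autoequivalences act transitively on isomorphism classes of spherical objects.
\end{corollary}
\begin{proof}
This is classical for smooth curves (see \cite{P}), it is proved in \cite{Op} for cycles, and it is Theorem \ref{main}(3) for the remaining curves.
\end{proof}

\begin{remark}
For $n\geq4$, one of the Commutativity relations of \cite{Si} states that $T_1$ commutes with $u^{-1}T_3u$, where $u=T_0T_2T_4T_0$. The images of these two elements in $W$ are the reflections in $e_1$ and $2e_0+e_2+e_3+e_4$. These roots have pairing $-2$, and the reflections do not commute. By Theorem \ref{main}(1), the relation fails on $Y_n$.
\end{remark}

\section{Non-reduced curves.}
\label{nonreduced}

The first part of Theorem \ref{main} extends to curves with multiple components.

\begin{theorem}
\label{all}
Let $X$ be a Calabi--Yau curve which is neither smooth nor a cycle of projective lines. Let $x_1,\dots,x_n$ be smooth points on distinct components. Then the action \eqref{assignment} of $\Art_n$ on $D^b(Coh(X))$ is faithful.
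\end{theorem}
\begin{proof}
If $X$ is reduced, then $X\cong Y_N$ with $N\geq n$, and up to an automorphism the points are the standard ones. The map $\Art_n\to\Art_N$ is injective, since sending the extra generators to $T_1$ defines a retraction. So Theorem \ref{main} applies.

Let $X$ be non-reduced. Any closed subscheme $Z\neq X$ has $H^1(\cO_Z)=\Hom(\cO_Z,\cO_X)^*=0$. In particular, the component $C_i$ through $x_i$ is a projective line. Let $Z_i$ be defined by the ideal $\omega_{C_i}\subset\omega_X=\cO_X$. Then $x_i\notin Z_i$, and $X$ coincides with $C_i$ outside $Z_i$. The generator of $\omega_X$ gives a rational form on $C_i$, with no zeros and with polar divisor $C_i\cap Z_i$. Since $\chi(\cO_{Z_i})=1$, the scheme $Z_i$ is connected. Since $H^1(\cO_{X_{red}})=0$, it meets $C_i$ in a single point. So the form is $dz_i$, for a coordinate $z_i$ on the affine line $C_i\setminus Z_i$ which vanishes at $x_i$.

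The complement in $X$ of these $n$ affine lines is connected. Together with the residue theorem, this shows that a function on $X\setminus D$ satisfies \eqref{ring}, where $D=\sum x_i$. We obtain maps
$$
H^0(X,\cO(mD))\to H^0(Y_n,\cO(mD)),\qquad m\geq1.
$$
They are injective, because a function without poles is constant. Both sides have dimension $mn$, and the corresponding groups $H^1$ vanish. So the identity of the affine lines extends to a morphism $\pi:X\to Y_n$ with $R\pi_*\cO=\cO$. Then $L\pi^*$ is fully faithful on perfect complexes, and takes $\cO$ and $k(x_i)$ to $\cO$ and $k(x_i)$. It therefore intertwines the two actions of $\Art_n$ on objects, and Theorem \ref{main}(1) applies.
\end{proof}

For instance, the Artin group of type $\widetilde D_4$ acts faithfully on the derived category of each Kodaira fiber $I_m^*$. Corollary \ref{transitive}, on the other hand, does not extend.

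\begin{theorem}
\label{counter}
Let $k$ have characteristic zero. There is a Calabi--Yau curve $X$ with two components, each of multiplicity five, and a spherical vector bundle $E$ of rank two on $X$, such that no autoequivalence of $D^b(Coh(X))$ takes $\cO$ to $E$.
\end{theorem}
\begin{proof}
I will construct the bundle on a quintuple line, and then attach a second component with an action of $\SL_2$. This symmetry will force every object in the orbit of $\cO$ to have rank $0$ or $\pm1$ modulo $5$.

\emph{A quintuple line.} Let $Q\subset Gr(2,5)$ be given in Pl\"ucker coordinates by
$$
p_{45}=p_{35}=p_{25}+p_{34}=p_{15}+p_{24}=p_{14}+p_{23}=0.
$$
The Pl\"ucker relations with indices $2345$, $1245$ and $1234$ show in turn that $p_{25}$, $p_{15}$ and $p_{14}$ vanish on $Q_{red}$. So $Q_{red}$ is the line $C_0$ with coordinates $p_{12},p_{13}$. Thus $Q$ is a complete intersection of degree $5$ with $\omega_Q\cong\cO_Q$, and the Koszul resolution gives $H^0(\cO_Q)=k$.

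Let $\cU$ be the tautological bundle, and $\mathcal{E}nd_0(\cU)$ its bundle of traceless endomorphisms. The weight of $\mathcal{E}nd_0(\cU)(-m)$, increased by $(4,3,2,1,0)$, is $(5-m,2-m,2,1,0)$. For $0\leq m\leq5$ it has a repeated entry, so the bundle is acyclic by Bott's theorem. By the Koszul resolution, $\cU|_Q$ is spherical.

\emph{Two curves of genus zero.} Choose a point $q\in Q$, with ideal $\fm$. Since $q$ is a singular Gorenstein point, $\mathcal{H}om(\fm,\cO_Q)=\mathcal{E}nd(\fm)$ is a sheaf of commutative algebras containing $\cO_Q$ with colength one. Let $Q'$ be its spectrum. Then $Q'_{red}=C_0$, because $C_0$ is normal. Hence $\cO_{Q'}/\fm$ is the ring $k[\epsilon]$ of dual numbers. Further $\omega_{Q'}=\mathcal{H}om(\cO_{Q'},\cO_Q)=\fm$, and so $H^*(\cO_{Q'})=k$.

Let $R=k\oplus\mathfrak{sl}_2\oplus k$ be the graded Gorenstein algebra whose product in degree one is the Killing form. Let $\tau:R\to k$ be the projection to degree two. Define a curve $B$, with $B_{red}=C_1=\bP^1$, by letting $\cO_B\subset R\otimes\cO_{\bP^1}$ consist of the sections whose expansion $f_0+f_1t+\cdots$ at $t=0$ has $f_0\in k\cdot1$. As a sheaf on $\bP^1$ it is $\cO\oplus\cO(-1)^{4}$, so $H^*(\cO_B)=k$. The formula $f\mapsto f_0+\tau(f_1)\epsilon$ defines a surjection of rings $\cO_B\to k[\epsilon]$. The pairing $(f,g)\mapsto\tau(fg)\,dt/t^2$ identifies its kernel with $\omega_B=\mathcal{H}om_{\bP^1}(\cO_B,\omega_{\bP^1})$.

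\emph{The curve $X$.} Following a construction of Ogoma \cite{Og}, glue $Q'$ and $B$ along $\mathrm{Spec}\,k[\epsilon]$. This gives a projective Cohen--Macaulay curve $X$, with an exact sequence
\begin{equation}
\label{glue}
0\to\cO_X\to\cO_{Q'}\oplus\cO_B\to k[\epsilon]\to0.
\end{equation}
Hence $h^0(\cO_X)=h^1(\cO_X)=1$, and there is a non-zero map $\sigma:\cO_X\to\omega_X$. It takes the ideal of $B$, which is isomorphic to $\omega_{Q'}$, into $\omega_{Q'}\subset\omega_X$. This restriction is non-zero, because $\Hom(\cO_B,\omega_X)=H^1(\cO_B)^*=0$. It is therefore an isomorphism, as $\omega_{Q'}$ has only scalar endomorphisms. The same holds with $B$ and $Q'$ exchanged. So $\sigma$ is generically bijective, hence injective. Since $\chi(\cO_X)=\chi(\omega_X)=0$, it is an isomorphism. Thus $X$ is a Calabi--Yau curve.

Let $\pi:X\to Q$ be the morphism contracting $B$ to $q$. By \eqref{glue} we have $R\pi_*\cO_X=\cO_Q$. Hence $E=\pi^*\cU$ is spherical.

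\emph{A congruence.} The group $\SL_2$ acts on $X$, trivially on $Q'$ and through $R$ on $B$. It acts trivially on $C_0$ and $C_1$, and its center acts trivially on $X$. In the Grothendieck group of equivariant coherent sheaves,
$$
[\cO_{Q'}]=5[\cO_{C_0}(-1)]+[k(q)],\qquad[\cO_B]=[R\otimes\cO_{C_1}(-1)]+[k(q)].
$$
By \eqref{glue}, an equivariant perfect complex $F$ therefore satisfies
\begin{equation}
\label{RR}
\chi(F)=5\,\chi(F\otimes\cO_{C_0}(-1))+[R]\cdot\chi(F\otimes\cO_{C_1}(-1))
\end{equation}
in the representation ring of $\SL_2$. Here $\chi(F\otimes\cO_{C_j}(-1))$ has dimension $\deg_jF$.

For a representation $V$, let $\nu(V)$ be the sum of the squares of its weights. Then $\nu$ is additive, and $\nu(V\otimes V')=\nu(V)\dim V'+\nu(V')\dim V$. The irreducible representations of dimension $1,3,5$ have $\nu=0,8,40$. In particular $\nu(R)=8$, and \eqref{RR} gives
\begin{equation}
\label{congruence}
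\dim\chi(F)=5(\deg_0F+\deg_1F),\qquad\nu(\chi(F))\equiv8\deg_1F\pmod5.
\end{equation}

\emph{The contradiction.} Let $\mathcal L_0$ and $\mathcal L_1$ be the line bundles of the following two Cartier divisors on $X$: a hyperplane section of $Q$ missing $q$, and the fiber of $B$ over $t=\infty$. Then $\deg_j\mathcal L_i=\delta_{ij}$, and $H^*(\mathcal L_i)=k^5$ is in degree zero. Suppose that $\Phi(\cO)\cong E$, and put $F_i=\Phi(\mathcal L_i)$.

The components of $\Pic(X)$ are torsors under a one-dimensional algebraic group, so $\SL_2$ acts trivially on them. By Lemma \ref{equivariant}, $E$ and the $F_i$ can be made equivariant. Then $\chi(E^\vee\otimes F_i)=\Hom(E,F_i)$ is an actual representation of dimension five. The center acts on $E$ and on $F_i$ by scalars, so it acts on this representation by a scalar. The scalar is $1$, as the dimension is odd. So all irreducible summands have odd dimension, and $\nu\in\{0,8,40\}$. By \eqref{congruence}, the multidegree of $E^\vee\otimes F_i$ is $(1-a_i,a_i)$, with $a_i\equiv0$ or $1$ modulo $5$.

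On the other hand, the classes of $\cO,\mathcal L_0,\mathcal L_1$ form a basis of $\bZ^3$. Hence so do the classes $e,f_0,f_1$ of $E,F_0,F_1$. The first coordinate of $e$ is $2$, and $2f_i-(\rk F_i)e=(0,1-a_i,a_i)$. Therefore
$$
\pm4=\det\big(e,\ 2f_0-(\rk F_0)e,\ 2f_1-(\rk F_1)e\big)=2(a_1-a_0).
$$
This gives $a_1-a_0=\pm2$, whereas $a_1-a_0\equiv0$ or $\pm1$ modulo $5$.
\end{proof}

\end{document}
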